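\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{A short proof of supersaturation in the Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few pairs of sets with exactly $t$ common elements can a family of $\ell$ sets in $\binom{[n]}{k}$ contain? For fixed $k\ge 2t+3$ and $n\to\infty$, Kupavskii and Shubin found the order of magnitude of this minimum above the extremal threshold, and its exact value close to the threshold. We give a short proof of their theorems. The structure theorems of the Delta-system method are replaced by one random map from $t$-sets to points. The only result used without proof is the Kruskal--Katona theorem.
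\end{abstract}

\section{Introduction}

We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{X}{k}$ for the family of $k$-element subsets ($k$-sets) of $X$. Throughout, $k$ and $t$ are fixed positive integers with $k\ge 2t+1$, the number $n$ is large, and implied constants depend only on $k$ and $t$. Put
$$s=k-t-1,\qquad N=\binom{n-t-1}{s},\qquad D=\binom{k}{t}\binom{n-k-t-1}{s-t}.$$

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} bounds the size of a family of $k$-sets with no two disjoint members. The problem of Erd\H{o}s and S\'os forbids intersections of size exactly $t$ instead. It asks for the independence number of the generalized Johnson graph $G(n,k,t)$, in which two sets from $\binom{[n]}{k}$ are adjacent when they have exactly $t$ common elements. The \emph{star} with \emph{center} $C\in\binom{[n]}{t+1}$ consists of all $k$-sets containing $C$. It is an independent set of size $N$, and one cannot do better.

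\begin{Theorem}[Frankl and F\"uredi \cite{FF}]\label{thmff}
If $k\ge 2t+2$ and $n$ is sufficiently large, then $\alpha(G(n,k,t))=N$.
\end{Theorem}

The corresponding supersaturation problem concerns larger families. Let $\rho(\ff)$ be the number of edges of the subgraph of $G(n,k,t)$ induced on $\ff$, and let $\Delta(\ff)$ be the maximum degree of this subgraph. Define $\rho(\ell)$ as the minimum of $\rho(\ff)$ over all families of size $\ell$.

Kupavskii and Shubin \cite{KS} proved three theorems about $\rho(\ell)$, stated below. Their argument relies on F\"uredi's structure theorem \cite{F}, on its quantitative variant due to Jiang and Longbrake \cite{JL}, and on two structural results from \cite{FF}. It decomposes the family into homogeneous pieces, regroups them into stars and cleans these by a peeling process. Koshelev and Raigorodskii \cite{KR} later adapted this argument, with the same tools, to random subgraphs of $G(n,k,t)$. For $k=3$, $t=1$, Cherkashin and Shubin \cite{CS} gave a short spectral proof of a supersaturation bound.

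In this paper we prove all three theorems of \cite{KS} without any of these structural results, and without assuming Theorem~\ref{thmff}.

\subsection{Results}

Two easy upper bounds, both found in \cite{KS}, show what to aim for.

\begin{Claim}\label{clarandom}
We have $\rho(\ell)=O(\ell^2/n^t)$.
\end{Claim}

\begin{proof}
The graph $G(n,k,t)$ is regular of degree $\binom kt\binom{n-k}{k-t}$, so its edge density is $O(n^{-t})$. Take a uniformly random set of $\ell$ vertices.
\end{proof}

\begin{Claim}\label{clastar}
Let $n$ be large. Every $k$-set outside a star has at least $D$ neighbors in that star. If $1\le r\le\binom{n-2t-2}{s}$, then $\rho(N+r)\le rD$.
\end{Claim}

\begin{proof}
A $k$-set that meets the center $C$ in $j\le t$ elements has exactly $\binom{k-j}{t-j}\binom{n-k-t-1+j}{s-t+j}$ neighbors in the star. This equals $D=\Theta(n^{s-t})$ for $j=0$, and it has a larger order of magnitude for $j>0$. For the second statement, add to the star $r$ sets that avoid $C$ and contain another fixed $(t+1)$-set.
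\end{proof}

The next three statements are Theorems 4, 5 and 6 of \cite{KS}. The central one is Theorem~\ref{thmmain}.

\begin{Theorem}\label{thmlarge}
If $k\ge 2t+1$ and $n^{k-t-1}=o(\ell)$, then
$$\rho(\ell)\ge(1+o(1))\cdot\frac{\ell^2}{n^t}\cdot\frac{t!}{2}.$$
\end{Theorem}

\begin{Theorem}\label{thmmain}
Let $k\ge 2t+3$, and let $r=r(n)$ be a positive integer.
\begin{itemize}
\item[(i)] If $r=o(n^{k-t-1})$, then $\rho(N+r)=\Theta(rn^{k-2t-1})$.
\item[(ii)] If $r=\Theta(n^{k-t-1})$, then $\rho(N+r)=\Theta(n^{2k-3t-2})$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thmexact}
Let $k\ge 2t+3$, and let $r=r(n)$ be a positive integer with $r=o(n^{k-2t-1})$. Then $\rho(N+r)=rD$ for all sufficiently large $n$.
\end{Theorem}

We deduce Theorems~\ref{thmmain} and~\ref{thmexact} from one statement about maximum degrees, in which $r$ does not appear. For Kneser graphs (the case $t=0$), questions of this kind were studied by Frankl and Kupavskii \cite{FKup} and by Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}.

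\begin{Theorem}\label{thmdeg}
For $k\ge 2t+3$ there is $\varepsilon>0$ such that the following holds for all large $n$. If $\ff\subset\binom{[n]}{k}$ satisfies
$$\Delta(\ff)\le\varepsilon n^{s-t}\qquad\text{and}\qquad|\ff|\ge N-\varepsilon n^{s-t},$$
then $\ff$ is contained in a star.
\end{Theorem}

Note that this includes Theorem~\ref{thmff} for $k\ge 2t+3$.

Section~\ref{sec2} contains the tools and an outline of the argument, together with the sources of the ideas. Theorem~\ref{thmlarge} is proved in Section~\ref{sec3}, Theorems~\ref{thmdeg} and~\ref{thmmain} in Section~\ref{sec4}, and Theorem~\ref{thmexact} in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

For a family $\ff$ and a set $X$, put
$$\ff[X]=\{F\in\ff:X\subset F\},\qquad \ff(X)=\{F\setminus X:F\in\ff[X]\}.$$
The \emph{shadow} $\partial\ff$ always means the family of $t$-sets contained in some member of $\ff$.

We use the Kruskal--Katona theorem in the form due to Lov\'asz \cite[13.31(b)]{Lov}: a family $\cH$ of $s$-sets with $|\cH|=\binom xs$, where $x\ge s$ is real, has $|\partial\cH|\ge\binom xt$. The geometric mean of $x,x-1,\ldots,x-s+1$ is at most that of the first $t$ of these numbers, so $(s!|\cH|)^{t/s}\le t!|\partial\cH|$. Consequently, if $\cH_1,\cH_2,\ldots$ are families of $s$-sets, each of size at most $M$, then
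\begin{equation}\label{eqkk}
s!\sum_i|\cH_i|\le(s!M)^{1-t/s}\cdot t!\sum_i|\partial\cH_i|.
\end{equation}

We also need a lemma of Frankl and Katona. The induction step below is the one presented in \cite{BBS}, and it is followed by a standard double count.

\begin{Lemma}[Frankl and Katona \cite{FK}]\label{lemfk}
Let $A_1,\ldots,A_m$ be subsets of a finite set $A$, not necessarily distinct. If $|\bigcap_{i\in I}A_i|\ne|I|-1$ for every nonempty $I\subset[m]$, then $m\le|A|$.
\end{Lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Taking $|I|=1$ shows that no $A_i$ is empty. Let $d(x)$ be the number of indices $i$ with $x\in A_i$. If $x\in A_i$, then the $d(x)-1$ sets $(A_i\cap A_j)\setminus\{x\}$ with $j\ne i$ and $x\in A_j$ satisfy the hypothesis inside $A_i\setminus\{x\}$. Hence $d(x)\le|A_i|$, and
$$m=\sum_i\sum_{x\in A_i}\frac1{|A_i|}\le\sum_i\sum_{x\in A_i}\frac1{d(x)}\le|A|.\eqno\qedhere$$
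\end{proof}

A \emph{set mapping} is a function $\varphi\colon\binom{[n]}{t}\to[n]$ with $\varphi(T)\notin T$ for all $T$. A set $Z\subset[n]$ is \emph{closed} if $\varphi(T)\in Z$ for every $t$-set $T\subset Z$. Clearly,
\begin{center}
\emph{intersections of closed sets are closed, and no $t$-set is closed.}
\end{center}
Let $\cl X$ be the smallest closed set containing $X$. A \emph{basis} of a closed set $F$ is an inclusion-minimal set $B$ with $\cl B=F$.

\begin{Lemma}\label{lembasis}
Let $B$ be a basis of a closed $k$-set $F$, and put $C=F\setminus B$.
\begin{itemize}
\item[(i)] We have $|B|\le s$.
\item[(ii)] If $|B|=s\ge t+2$, then $\cl T\setminus T=C$ for every $t$-set $T\subset B$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $s\ge t$, we may assume that $|B|\ge t+1$. By the minimality of $B$, we have $\cl X\cap B=X$ for all $X\subset B$. Take any $(t+1)$-set $P\subset B$, and for $b\in P$ put $A_b=\cl{P\setminus\{b\}}\cap C$. For nonempty $I\subset P$, the closed set $\bigcap_{b\in I}\cl{P\setminus\{b\}}$ has
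$$t+1-|I|+\Big|\bigcap_{b\in I}A_b\Big|$$
elements, and this number differs from $t$. So Lemma~\ref{lemfk} applies to the $t+1$ subsets $A_b$ of $\cl P\cap C$ and gives $|\cl P\cap C|\ge t+1$. In particular $|C|\ge t+1$, which is (i).

In (ii) we have $|C|=t+1$, so $\cl P=P\cup C$ for every $(t+1)$-set $P\subset B$. As $|B|\ge t+2$, each $X\subset B$ with $|X|\le t$ is an intersection of such sets $P$, and therefore $X\cup C$ is closed. In particular, $\cl T\subset T\cup C$. Suppose that $|\cl T\cap C|=j\le t$, and take $X\subset T$ with $|X|=t-j$. Then $\cl T\cap(X\cup C)$ is a closed $t$-set, which is impossible. Thus $\cl T=T\cup C$.
\end{proof}

The next lemma brings in the graph. It holds for any family and is our substitute for F\"uredi's theorem.

\begin{Lemma}\label{lemmap}
Let $p>k$ be an integer, and put $K_p=(pk)^{\binom kt}$. For every $\ff\subset\binom{[n]}{k}$ there is a set mapping such that the family $\ff^*$ of closed members of $\ff$ satisfies
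$$|\ff|\le\frac{p}{p-k}\,\Delta(\ff)\,|\partial\ff|+K_p|\ff^*|.$$
\end{Lemma}

\begin{proof}
Call $T\in\partial\ff$ \emph{wide} if $\ff(T)$ contains $p$ pairwise disjoint sets $P_1,\ldots,P_p$. In this case each $F\in\ff[T]$ misses at least $p-k$ of the sets $P_i$, and it is adjacent to the corresponding members $T\cup P_i$. Hence $(p-k)|\ff[T]|\le p\Delta(\ff)$. So at most $\frac p{p-k}\Delta(\ff)|\partial\ff|$ members of $\ff$ contain a wide set.

If $T\in\partial\ff$ is not wide, let $V_T$ be the union of a maximal collection of pairwise disjoint sets from $\ff(T)$. Then $|V_T|<pk$, and $V_T$ avoids $T$ and meets every member of $\ff[T]$. Choose $\varphi(T)\in V_T$ uniformly at random, independently for all such $T$. For the other $t$-sets choose $\varphi(T)\notin T$ arbitrarily. A member of $\ff$ with no wide subset is closed with probability at least $1/K_p$. Some outcome has at least the expected number of closed members, and the lemma follows.
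\end{proof}

\subsection{Sketch of the proofs}

All lower bounds come from repeatedly deleting vertices of large degree. For Theorem~\ref{thmlarge}, such vertices are supplied by Lemmas~\ref{lembasis}~(i) and~\ref{lemmap}. The proof of Theorem~\ref{thmdeg} has three steps.
\begin{enumerate}
\item By Lemmas~\ref{lembasis}~(ii) and~\ref{lemmap}, a family of small maximum degree with no large intersection with a star is much smaller than $n^{s-t}$ times its shadow.
\item Hence almost all of $\ff$ lies in a few stars. After small deletions, the parts outside the centers have disjoint shadows. By \eqref{eqkk}, one star contains almost all of $\ff$.
\item By the first step again, any sets outside this star have a large shadow. This forces $\ff$ to miss more sets of the star than it gains outside.
\end{enumerate}

Several ideas here come from earlier work. Brada\v{c}, Buci\'c and Sudakov \cite{BBS} bounded Tur\'an numbers of sunflowers by means of the covers $V_T$, a set mapping on the coordinates of each member, and its closed sets. Their application of Lemma~\ref{lemfk}, which follows \cite{FF}, is essentially our Lemma~\ref{lembasis}~(i). Lemma~\ref{lembasis}~(ii) is a form of \cite[Lemma 5.5]{FF}. The use of disjoint shadows in the second step goes back to \cite{FF}, as noted in \cite{KS}. The comparison of a shadow with the missing sets in the third step, and the last inequality of Section~\ref{sec5}, follow \cite{KS}.

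The simplification has two sources. A single mapping serves the whole family, so a $t$-set has the same closure in all closed members containing it, and no homogeneous pieces are needed. Also, working with the maximum degree removes both the case distinctions on $r$ and the peeling process.

\section{Proof of Theorem~\ref{thmlarge}}\label{sec3}

Fix $p>k$. A closed set is determined by a basis, so by Lemma~\ref{lembasis}~(i) there are at most $n^s$ closed $k$-sets. Since $|\partial\ff|\le n^t/t!$, Lemma~\ref{lemmap} shows that every family $\ff$ satisfies
$$\Delta(\ff)\ge\Big(1-\frac kp\Big)\frac{t!}{n^t}\big(|\ff|-K_pn^s\big).$$
Start with a family of size $\ell$ and delete a vertex of maximum degree until only $K_pn^s=o(\ell)$ vertices remain. Counting the deleted edges gives
$$\rho(\ell)\ge\Big(1-\frac kp\Big)\frac{t!}{n^t}\cdot\frac{(\ell-K_pn^s)^2}{2}=\Big(1-\frac kp-o(1)\Big)\frac{\ell^2}{n^t}\cdot\frac{t!}2.$$
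As $p$ is arbitrary, the theorem follows.\qed

\section{Proof of Theorem~\ref{thmmain}}\label{sec4}

From now on $k\ge2t+3$, that is, $s\ge t+2$.

\subsection{A bound in terms of the shadow}

Let $M(\ff)$ be the maximum of $|\ff[C]|$ over all $(t+1)$-sets $C$. Note that $M(\ff)\le N\le n^s/s!$.

\begin{Lemma}\label{lemkey}
Every $\ff\subset\binom{[n]}{k}$ satisfies
$$|\ff|\le O\big(\Delta(\ff)+n^{s-t-1}+M(\ff)^{1-t/s}\big)\cdot|\partial\ff|.$$
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lemmap} with $p=2k$. It remains to bound $|\ff^*|$. Fix a basis for each $F\in\ff^*$. If it has fewer than $s$ elements, then $F=\cl Y$ for some $(s-1)$-set $Y\subset F$. Such a set $Y$ contains a member of $\partial\ff$, so there are at most $n^{s-t-1}|\partial\ff|$ sets $F$ of this kind.

By Lemma~\ref{lembasis}~(i), every other $F\in\ff^*$ has a basis $B$ of size $s$. Put $B$ into a family $\cH_C$, where $C=F\setminus B$. Then $|\cH_C|\le M(\ff)$ and $\partial\cH_C\subset\partial\ff$. By Lemma~\ref{lembasis}~(ii), any $T\in\partial\cH_C$ determines $C$, so these shadows are pairwise disjoint. Now \eqref{eqkk} gives $\sum_C|\cH_C|\le O(M(\ff)^{1-t/s})|\partial\ff|$.
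\end{proof}

\subsection{Proof of Theorem~\ref{thmdeg}}

Suppose that the theorem is false. Then there is a sequence of counterexamples $\ff$ with $\varepsilon\to0$ and $n\ge k/\varepsilon$. All asymptotic notation below refers to this sequence. Lemma~\ref{lemkey} gives $|\ff|=O(n^s)$. It also shows that, for subfamilies $\bb\subset\ff$,
\begin{equation}\label{eqsmall}
M(\bb)=o(n^s)\quad\Longrightarrow\quad|\bb|\le o(n^{s-t})\cdot|\partial\bb|.
\end{equation}

For a $(t+1)$-set $C$, call a set $X\subset[n]\setminus C$ \emph{$C$-light} if $|X|\le t$ and
$$|\ff[C\cup X]|\le2\varepsilon n^{s-|X|}.$$

\begin{Claim}\label{clalight}
If $F\in\ff$ does not contain $C$, then every $t$-set $T\subset F$ has a $C$-light subset.
\end{Claim}

\begin{proof}
Put $j=|F\cap C|\le t$. Since $|T\setminus C|\ge t-j$, we can choose $X\subset T\setminus C$ with $|X|=t-j$. Each member of $\ff[C\cup X]$ shares the $t$-set $(F\cap C)\cup X$ with $F$. So it is either a neighbor of $F$ or contains an element of $F\setminus(C\cup X)$. Therefore
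$$|\ff[C\cup X]|\le\varepsilon n^{s-t}+kn^{s-|X|-1}\le2\varepsilon n^{s-|X|}.\eqno\qedhere$$
\end{proof}

\begin{Claim}\label{clabulk}
We have $|\ff|-M(\ff)=o(n^s)$.
\end{Claim}

\begin{proof}
Let $\cC$ consist of the $(t+1)$-sets $C$ with $|\ff[C]|\ge\sqrt\varepsilon\,n^s$. As $|\ff|=O(n^s)$, double counting gives $|\cC|=O(1/\sqrt\varepsilon)$. By \eqref{eqsmall}, only $o(n^s)$ members of $\ff$ contain no set from $\cC$. For $C\in\cC$, let $\cH_C$ consist of the sets in $\ff(C)$ with no $C$-light subset. Then
$$|\ff(C)\setminus\cH_C|\le\sum_{i=0}^tn^i\cdot2\varepsilon n^{s-i}=O(\varepsilon n^s),$$
and so $|\ff|\le\sum_{C\in\cC}|\cH_C|+o(n^s)$.

The shadows $\partial\cH_C$ are pairwise disjoint. Indeed, suppose that $T\in\partial\cH_C\cap\partial\cH_{C'}$ with $C\ne C'$. Since $T$ has no $C'$-light subset, Claim~\ref{clalight} shows that all members of $\ff[T]$ contain $C'$. As $|C\cup C'\cup T|\ge2t+2$, we get $|\ff[C\cup T]|\le n^{s-t-1}$. Thus $T$ is $C$-light, contrary to $T\in\partial\cH_C$.

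Hence $t!\sum_C|\partial\cH_C|\le n^t$, and \eqref{eqkk} yields
$$(1-o(1))n^s\le s!|\ff|\le\big(s!M(\ff)\big)^{1-t/s}n^t+o(n^s).$$
Since $s!M(\ff)\le n^s$, both $M(\ff)$ and $|\ff|$ equal $(1+o(1))n^s/s!$.
\end{proof}

Fix $C$ with $|\ff[C]|=M(\ff)$, and put $\bb=\ff\setminus\ff[C]$. This family is nonempty, because $\ff$ is a counterexample. By Claim~\ref{clabulk} we have $M(\bb)\le|\bb|=o(n^s)$, so $|\bb|\le o(n^{s-t})|\partial\bb|$ by \eqref{eqsmall}.

Let $\cM$ be the family of $k$-sets that contain $C$ and do not belong to $\ff$. A $C$-light set $X$ lies in at least
$$\binom{n-t-1-|X|}{s-|X|}-2\varepsilon n^{s-|X|}\ge\frac{n^{s-|X|}}{2\,s!}$$
members of $\cM$, and each member of $\cM$ has at most $2^s$ subsets that are $C$-light. On the other hand, $X$ lies in at most $n^{t-|X|}$ sets of size $t$, and by Claim~\ref{clalight} every set in $\partial\bb$ contains a $C$-light set. Summing over the $C$-light sets $X$, we obtain
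$$2^s|\cM|\ge\frac{n^{s-t}}{2\,s!}\sum_Xn^{t-|X|}\ge\frac{n^{s-t}}{2\,s!}\,|\partial\bb|.$$
Since $|\partial\bb|\ge1$, it follows that
$$N-|\ff|=|\cM|-|\bb|\ge\Big(\frac1{2^{s+1}s!}-o(1)\Big)n^{s-t}.$$
This contradicts $N-|\ff|\le\varepsilon n^{s-t}$ and proves Theorem~\ref{thmdeg}.\qed

\subsection{Counting the edges}

Let $\varepsilon$ be the constant from Theorem~\ref{thmdeg}. A family with more than $N$ members is not contained in a star, so it has a vertex of degree greater than $\varepsilon n^{s-t}$. Deleting such a vertex $r$ times, we get
$$\rho(N+r)\ge\varepsilon rn^{s-t}=\varepsilon rn^{k-2t-1}$$
for all $1\le r\le\binom nk-N$. This is the lower bound in both parts of Theorem~\ref{thmmain}. The upper bound in (i) is Claim~\ref{clastar}, and the upper bound in (ii) is Claim~\ref{clarandom}.\qed

\section{Exact values of $\rho(\ell)$}\label{sec5}

It remains to prove Theorem~\ref{thmexact}. Let $r=o(n^{s-t})$, and let $\ff$ be a family of size $N+r$ with $\rho(\ff)=\rho(N+r)$. By Claim~\ref{clastar}, $\rho(\ff)\le rD$. With $\varepsilon$ as in Theorem~\ref{thmdeg}, the number of vertices of degree greater than $\varepsilon n^{s-t}$ is therefore at most $2rD/(\varepsilon n^{s-t})=O(r)$. For large $n$ this is less than both $\varepsilon n^{s-t}$ and $D$. By Theorem~\ref{thmdeg}, the other members of $\ff$ lie in one star.

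Let $b$ be the number of members of $\ff$ outside this star. Then $r\le b\le D$, and exactly $b-r$ sets of the star are missing from $\ff$. By Claim~\ref{clastar}, each of the $b$ outside sets has at least $D-(b-r)$ neighbors among the members of $\ff$ in the star. Hence
$$\rho(\ff)\ge b(D-b+r)=rD+(b-r)(D-b)\ge rD,$$
which completes the proof.\qed

\end{document}
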